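# Effective Sample Size Enlargement with Jackknife and Bayesian Bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that one general purpose resampling method can replace the polynomial approximation estimators designed for individual nonsmooth functionals. The method is a jackknife of order $r$ whose subsamples carry Bayesian bootstrap weights. Its coefficients depend only on $r$ and the sample size $n$, and have absolute sum $e^{O(r)}$. For every distribution with mean $\theta$ and finite variance $\sigma^2$, and every function $f$, its estimate of $f(\theta)$ has expectation exactly $\mathbb Ef(Y)$, where $Y$ has mean $\theta$ and variance $O(\sigma^2/(nr))$. The effective sample size thus grows from $n$ to order $nr$, and no estimator achieves a better tradeoff, up to constants. With logarithmic $r$, the method is minimax rate-optimal for the Shannon entropy, for the $L_1$ distance, and for the distribution of a population of means observed under arbitrary unknown noise. We also show that iterating the Bayesian bootstrap attains the minimax rate for entropy. The main tool is an identity: the law of a Dirichlet weighted sample mean is a beta mixture of free compressions.

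## I. Introduction

The jackknife and the bootstrap correct the bias of a statistic by evaluating it on resampled data [2]–[4]. They need no formula for the bias and no knowledge of the model. For smooth functionals they are well understood, also in high dimension; see [16]–[18] and the references therein. For nonsmooth functionals, the known results are mostly negative.

Take $n\hat p_n\sim\mathsf B(n,p)$ and $f(p)=-p\ln p$. The plug-in estimator $f(\hat p_n)$ has worst case bias of order $1/n$. Paninski [5] showed that the usual jackknife does not improve this order. Jiao and Han [1] developed a theory for arbitrary continuous $f$ in the binomial model. It implies that every jackknife of fixed order with bounded coefficients, and every fixed number of bootstrap rounds, satisfies

$$\sup_p|\mathbb E_p\hat f+p\ln p|\asymp \frac1n .$$

Minimax entropy estimation requires bias $1/(n\ln n)$ [6]–[8]. The same logarithm appears for the $L_1$ distance [9] and for nonsmooth functionals of Gaussian means [10], [11]. In each case the best estimator with $n$ samples behaves like the plug-in with $n\ln n$ samples, a phenomenon called *effective sample size enlargement* [7], [9].

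The estimators that achieve it are built for a particular model or functional. Profile maximum likelihood [12] and local moment matching [13] treat symmetric functionals of discrete distributions. Hao and Orlitsky [14] obtain enlargement at every discrete distribution, using a polynomial approximation of each additive functional. Zhou, Li and Zhang [15] extend the Gaussian rates for $\ell_p$ functionals to a wider class of noise laws by Taylor expansions of diverging order. Lyu and Huang [19] estimate entropy by extrapolating counts of distinct symbols.

This leaves two questions. Can a general purpose resampling method attain the minimax rates? Is enlargement special to a few models, or does it hold for every distribution and every function?

In this paper we construct a single jackknife that enlarges the sample size for every function of a mean, under every distribution with finite variance. By linearity the result extends to sums and integrals of such functions, which include all the examples above.

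*Notation:* The observations $X_1,\dots,X_n$ are i.i.d. with law $P$ on an arbitrary measurable space, and $n\ge8$. We write $Q\chi=\int\chi\,dQ$, $\mathsf{sd}$ for the standard deviation, $\|\cdot\|$ for the supremum norm, and $a\wedge b=\min\{a,b\}$. The constants in $\lesssim$ and $\asymp$ are absolute, apart from the parameters shown as subscripts. The second modulus of smoothness is $\omega^2$. The Ditzian–Totik modulus [26] of order $2s$ on $[0,1]$ is $\omega^{2s}_\varphi$, where $\varphi(x)=\sqrt{x(1-x)}$. The coefficient of $z^l$ in a power series is denoted by $[z^l]$.

The main results follow, first for the jackknife and then for the bootstrap.

### A. Jackknife bias correction

We give each subsample the random weights of Rubin's Bayesian bootstrap [20].

**Definition 1 (Dirichlet jackknife).** For $2\le j\le n$, draw a uniformly random subset $I\subset\{1,\dots,n\}$ of size $j$, and weights $(W_i)_{i\in I}$ uniformly from the probability simplex, independently of the data. Put $Q_j=\sum_{i\in I}W_i\delta_{X_i}$, and let $\mathbb E^*$ denote expectation given the data. For real coefficients with $\sum_{j=2}^nC_j=1$, the estimator of a functional $F(P)$ is

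$$\hat F=\sum_{j=2}^nC_j\,\mathbb E^*F(Q_j). \tag{1}$$

Its *coefficient sum* $M$, *kernel* $K$ and *effective sample size* $N$ are given by

$$M=\sum_j|C_j|,\qquad K(v)=\sum_jC_j\,j(j-1)v(1-v)^{j-2},\qquad \frac1N=\int_0^1vK(v)\,dv=\sum_j\frac{2C_j}{j+1}. \tag{2}$$

The estimator uses $F$ only through its values at reweighted empirical distributions. Replacing each $\mathbb E^*$ by an average of $b$ independent draws preserves the expectation, and adds at most $M^2\max_{j:C_j\ne0}\mathsf{Var}(F(Q_j))/b$ to the variance.

#### 1) Enlargement for arbitrary distributions and functions

**Theorem 1.** There is an absolute constant $A\ge3$ with the following property. For every integer $1\le r\le n/8$ there are explicit coefficients, supported on at most $4r$ sample sizes in $[n/2,n]$, such that

$$M\le A^r,\qquad N\ge nr/A. \tag{3}$$

Moreover, let $P$ be any distribution and $\chi$ any real function with mean $\theta$ and variance $\sigma^2<\infty$ under $P$. Then there is a random variable $Y$, with values in the closed convex hull of the range of $\chi$, such that

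$$\mathbb EY=\theta,\qquad \mathsf{Var}(Y)=\frac{\sigma^2}{N},\qquad \mathbb E\hat F=\mathbb Ef(Y) \tag{4}$$

for every functional $F(Q)=f(Q\chi)$ for which the variables $F(Q_j)$ used in (1) are integrable.

The plug-in estimator based on $N$ observations also satisfies (4), with $Y$ the sample mean. Any bound on its bias that uses only the mean, variance and range of $Y$ therefore applies to $\hat F$, which uses $n$ observations.

**Corollary 1.** In the setting of Theorem 1, for continuous $f$, the bias $|\mathbb E\hat F-f(\theta)|$ is at most each of

$$\frac{\sigma\,\mathrm{Lip}(f)}{\sqrt N},\qquad \frac{\sigma^2\|f''\|}{2N},\qquad 15\,\omega^2\Big(f,\frac{\sigma}{2\sqrt N}\Big),$$

whenever that quantity is defined.

The first two bounds follow from (4) by Cauchy–Schwarz and Taylor's formula. The third is the Strukov–Timan inequality [27], [1, Appendix B] applied to $Y$.

The tradeoff (3) is optimal among all estimators.

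**Theorem 2.** Let $M\ge1$ and $N>0$. Suppose that for every $\xi>0$ there is an estimator $T$, based on $n$ real observations, such that $|T|\le M$ and

$$|\mathbb ET-\cos\xi\theta|\le\frac{\sigma^2\xi^2}{2N}$$

under every distribution, where $\theta$ and $\sigma^2<\infty$ are its mean and variance. Then

$$N\le\min\{4n\ln(4M),\ \pi^2(n+1)^2/8\}.$$

The Dirichlet jackknife meets these hypotheses by Corollary 1. Hence the largest effective sample size available with coefficient sum at most $M$ is of order $n\,(n\wedge\ln(4M))$. For $M<A$, this order is attained by $C_n=1$.

**Remark 1 (Equal weights do not suffice).** In the binomial model, let $f$ be a bump supported in $(0,1/n)$ with $f(1/(2n))=1$ and $\|f''\|\lesssim n^2$. The classical jackknife and bootstrap, of any order, evaluate $f$ only at frequencies of samples of size at most $n$. They return zero, and have bias one at $p=1/(2n)$. So they can satisfy Corollary 1 only with $N\lesssim n$.

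**Remark 2 (Several means).** To estimate $f(P\chi_1,\dots,P\chi_D)$ with $f$ defined on $\mathbb R^D$, split the sample into $D$ blocks and apply (1) in the $i$-th argument using the $i$-th block. By Fubini's theorem the expectation is $\mathbb Ef(Y_1,\dots,Y_D)$, with independent $Y_i$ as in (4). For fixed $D$ and $r\le\lfloor n/D\rfloor/8$, only the constants in (3) change.

#### 2) Positivity and higher smoothness

Let $\mu^{(j)}$ be the law of $\sum_{i\le j}W_iZ_i$, where the $Z_i$ are i.i.d. with law $\mu$ and $W$ is independent and uniform on the simplex. The substance of Theorem 1 is that the signed combination $\sum_jC_j\mu^{(j)}$ is a positive measure for every $\mu$.

The reason comes from free probability. For $0<v\le1$, let $\mu_v$ be the *free compression* of $\mu$, reviewed in Appendix A. It is the free analogue of the law of a mean of $1/v$ observations.

**Theorem 3.**

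1. For every compactly supported probability measure $\mu$ on $\mathbb R$ and every integer $j\ge2$,
$$\mu^{(j)}=\int_0^1\mu_v\;j(j-1)v(1-v)^{j-2}\,dv. \tag{5}$$
2. Let $\sum_jC_j=1$. Then $\sum_jC_j\mu^{(j)}$ is a probability measure for every probability measure $\mu$ on $\mathbb R$ if and only if $K\ge0$ on $[0,1]$.

Bias correction for all distributions is thereby reduced to choosing one polynomial $K$ that concentrates near zero.

**Remark 3 (Related constructions).** For Bernoulli $\mu$, integration against $\mu^{(j)}$ is the genuine Bernstein–Durrmeyer operator. Gavrea [21] found positive linear combinations of these operators with the optimal order of approximation; see also [22]. Part 2 extends his construction from Bernoulli laws to all laws. Identity (5) was suggested by the spectral theory of Lévy processes with completely monotone jumps [25], although the proof does not use that theory.

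Signed kernels exploit higher smoothness.

**Theorem 4.** For every integer $s\ge1$ there is a constant $A_s$ such that, for every integer $1\le r\le n/A_s$, there are coefficients supported in $[n/2,n]$ with $M\le A_s^r$ and the following property. For every $P$, every $\chi$ with values in $[0,1]$, and every $f\in C[0,1]$, the estimator of $F(P)=f(P\chi)$ satisfies

$$|\mathbb E\hat F-F(P)|\lesssim_s\omega_\varphi^{2s}\big(f,1/\sqrt{nr}\big).$$

The corresponding bounds in [1, Theorems 1 and 8] have $1/\sqrt n$ in place of $1/\sqrt{nr}$, and concern the binomial model.

#### 3) Specific functionals

For $x\ge2$ put

$$r(x)=\lfloor n/8\rfloor\wedge\Big\lceil\frac{\ln x}{10\ln A}\Big\rceil .$$

With $r=r(x)$, Theorem 1 gives

$$M\lesssim x^{1/10},\qquad N\gtrsim n\,(n\wedge\ln x). \tag{6}$$

All estimators in the next three theorems use the coefficients of Theorem 1.

**Theorem 5.** Let $P=(p_1,\dots,p_k)$, $k\ge2$, and $H(P)=-\sum_ap_a\ln p_a$. For every $1\le r\le n/8$,

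$$0\le H(P)-\mathbb E\hat H\le\sum_{a:p_a>0}p_a\ln\Big(1+\frac{1-p_a}{Np_a}\Big)\le\ln\Big(1+\frac{k-1}{N}\Big). \tag{7}$$

Let $H^\circ=\frac1n\sum_i\ln(1/p_{X_i})$. For $r=r(n)$,

$$\sqrt{\mathbb E(\hat H-H^\circ)^2}\lesssim\frac{k}{n\ln n}+n^{-3/4},\qquad \mathbb E(\hat H-H(P))^2\lesssim\frac{k^2}{(n\ln n)^2}+\frac{\ln^2k}{n}. \tag{8}$$

The last bound in (7) is Paninski's bound for the plug-in [5], with $N$ in place of $n$. The second bound in (8) is the minimax rate for $n\gtrsim k/\ln k$ [7], [8], and is attained without knowledge of $k$. The first bound in (8) shows that $\hat H$ is within $o(n^{-1/2})$ of the efficient linear statistic $H^\circ$ when $k=o(\sqrt n\ln n)$.

**Theorem 6.** Let $F(Q)=\int f_t(Q\chi_t)\,\rho(dt)$. Here $\rho$ is $\sigma$-finite, all functions are jointly measurable, and each $f_t$ is $1$-Lipschitz with $f_t(0)=0$. Put

$$S=\int\mathsf{sd}_P(\chi_t)\,\rho(dt),\qquad B=\sup_x\int|\chi_t(x)|\,\rho(dt),$$

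and assume $B<\infty$. Then

$$\mathbb E(\hat F-F(P))^2\le\frac{S^2}{N}+\frac{2M^2B^2}{n}.$$

For the $L_1$ distance between two unknown distributions on $k$ symbols, pair the two samples and take $\chi_a(x,y)=\mathbb 1(x=a)-\mathbb 1(y=a)$. Then $S\le\sqrt{2k}$ and $B=2$. With $r=r(k)$ and $n\ge\ln k$, the mean squared error is $O(k/(n\ln k))$. This is the minimax rate when $n\gtrsim k/\ln k$ and $\ln n\lesssim\ln k$ [9].

Our last example has no parametric model. There are $k\ge2$ units, with unobserved i.i.d. random distributions $P_1,\dots,P_k$. Given these, each unit $a$ independently supplies $n$ i.i.d. observations from $P_a$. Let $\theta(P_a)\in[0,1]$ be the mean of $P_a$, let $\sigma(P_a)$ be its standard deviation, and put $\bar\sigma=\mathbb E\sigma(P_1)$. We estimate the distribution function $G$ of $\theta(P_1)$ by

$$\hat G(t)=\frac1k\sum_{a=1}^k\sum_jC_j\,\mathbb E^*\mathbb 1(\theta(Q_{a,j})\le t),$$

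where $Q_{a,j}$ is formed from the data of unit $a$. The loss is $\int_0^1|\hat G-G|$, which for distribution functions is the Wasserstein-1 distance.

**Theorem 7.** Let $r=r(k)$.

1. For every law of $P_1$,
$$\mathbb E\int_0^1|\hat G-G|\lesssim\frac{\bar\sigma}{\sqrt{n\,(n\wedge\ln k)}}+\frac1{\sqrt k}. \tag{9}$$
2. For $0\le\sigma\le1$, the minimax risk over all laws with $\bar\sigma\le\sigma$ is of order $\sigma/\sqrt{n(n\wedge\ln k)}+k^{-1/2}$.
3. Bound (9) also holds for any functionals $\theta(\cdot)$ and $\sigma(\cdot)$ that admit square integrable estimating functions $\chi_t$, $t\in[0,1]$, with
$$\theta(Q)\le t\iff Q\chi_t\ge0,\qquad |t-\theta(P_a)|\,\mathsf{sd}_{P_a}(\chi_t)\le\sigma(P_a)\,|P_a\chi_t|. \tag{10}$$

Part 3 applies to monotone estimating equations. For example, it covers quantiles when the densities are at least $c$ on $[0,1]$, with $\sigma(P_a)=1/(2c)$. If a proper distribution function is wanted, projecting $\hat G$ in $L_1$ at most doubles the error.

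For binomial observations, the rate $1/\sqrt{n(n\wedge\ln k)}$ is due to Tian, Kong and Valiant [28] and Vinayak et al. [29]; the latter treat $n\lesssim k^{2/9-\epsilon}$. For unspecified noise, the panel data literature uses corrections of fixed order under smoothness assumptions [30], [31]. In Theorem 7, $G$ is arbitrary. The noise may be heavy tailed and different in every unit, and its variances are unknown.

### B. Bootstrap bias correction

In the binomial model, the bias of the iterated bootstrap tends to the error of Lagrange interpolation at equidistant nodes, which can be very large [1, Theorem 7]. We keep the iteration and change only the weights. Define

$$F^{[0]}=F,\qquad F^{[i+1]}(P)=F^{[i]}(P)-\mathbb E_P\mathbb E^*F^{[i]}(Q_n),\qquad \tilde F_m=\sum_{i=0}^{m-1}\mathbb E^*F^{[i]}(Q_n).$$

Thus $\tilde F_m$ is the Bayesian bootstrap mean of $F$ after $m-1$ rounds of correction, and $F(P)-\mathbb E\tilde F_m=F^{[m]}(P)$.

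**Theorem 8.** For every $P$ on $k\ge2$ symbols and $2\le m\le e^n$,

$$|\mathbb E\tilde H_m-H(P)|\lesssim\frac{k}{n\ln m}.$$

For $m=\lceil n^{1/10}\rceil$, the estimator $\tilde H_m$ satisfies (8), and so attains the minimax rate.

We prove this for entropy only; Theorem 1 is not claimed for the plain iteration. We have not optimized any of the constants.

Section II contains the main arguments for the jackknife, and Section III proves Theorem 8. Appendix A describes free compression, and Appendix B states auxiliary lemmas. Appendices C and D contain the remaining proofs.

## II. Jackknife bias correction

### A. Theorem 3

We compute the moments of both sides of (5) from one generating function. All power series below are formal.

*Proof of part 1.* Let $m_l$ be the moments of $\mu$, and let $\psi(z)=\sum_{l\ge1}m_lz^l$. If $l_1+\dots+l_j=l$, then

$$\mathbb E\prod_iW_i^{l_i}=\frac{(j-1)!\prod_il_i!}{(j+l-1)!}.$$

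The multinomial theorem therefore gives

$$\int x^l\,d\mu^{(j)}=\frac{l!\,(j-1)!}{(j+l-1)!}\,[z^l](1+\psi(z))^j. \tag{11}$$

Let $\psi_v$ be the moment series of $\mu_v$, and let $R$ be the free cumulant series of $\mu$. By (20) and Lemma 2 in Appendix A, $\psi_v$ is the unique series without constant term that satisfies

$$\psi_v(y)=v^{-1}R\big(vy(1+\psi_v(y))\big).$$

Define $z=z(y)$ by

$$z=y\,\frac{v+\psi(z)}{1+\psi(z)}.$$

Then $vy(1+\psi(z)/v)=z(1+\psi(z))$. By (20), the series $\psi(z(y))/v$ satisfies the equation for $\psi_v$, and so equals $\psi_v(y)$. Lagrange inversion gives, for $l\ge1$,

$$v\int x^l\,d\mu_v=\frac1l\,[z^{l-1}]\,\psi'(z)\Big(\frac{v+\psi(z)}{1+\psi(z)}\Big)^l. \tag{12}$$

Next, splitting $\int_0^1=\int_{-w}^1-\int_{-w}^0$ gives the polynomial identity

$$\int_0^1(1-v)^{j-2}(v+w)^l\,dv=\frac{(j-2)!\,l!}{(j+l-1)!}(1+w)^{j+l-1}+O(w^{l+1}).$$

Substitute $w=\psi(z)$. The remainder is $O(z^{l+1})$, and does not affect the coefficient of $z^{l-1}$. Integrating (12) against $j(j-1)(1-v)^{j-2}$, we find that the $l$-th moment of the right side of (5) is

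$$\frac{j!\,l!}{(j+l-1)!}\cdot\frac1l\,[z^{l-1}]\,\psi'(1+\psi)^{j-1}=\frac{l!\,(j-1)!}{(j+l-1)!}\,[z^l](1+\psi)^j .$$

This agrees with (11). Both sides of (5) are compactly supported probability measures, so they are equal. ∎

*Proof of part 2.* Put $\nu=\sum_jC_j\mu^{(j)}$, which has total mass one. Suppose $K\ge0$. If $\mu$ has compact support, then $\nu=\int_0^1\mu_vK(v)\,dv\ge0$.

For general $\mu$, replace each $Z_i$ by $Z_i\mathbb 1(|Z_i|\le b)$. This changes $\nu(E)$ by at most $Mn\,\mathbb P(|Z_1|>b)$ for every Borel set $E$. Letting $b\to\infty$ gives $\nu\ge0$.

Conversely, take $\mu=\mathsf{Bern}(p)$ and an interval $E\subset(0,1)$. As $p\to0$, samples with at least two successes have probability $O(p^2)$. With exactly one success, the weighted mean has density $(j-1)(1-x)^{j-2}$. Hence

$$\nu(E)=p\int_E\frac{K(x)}x\,dx+O(p^2).$$

If $\nu\ge0$ for all $p$, it follows that $K\ge0$. ∎

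### B. Theorem 1

It remains to construct a nonnegative kernel that concentrates at scale $1/(nr)$ and has moderate coefficients. We use a Jackson kernel in the variable $(1-v)^d$.

Let $\Phi_r$ be the polynomial of degree $r-1$ defined by

$$\Phi_r(\cos^2\vartheta)=\Big(\frac{\sin r\vartheta}{r\sin\vartheta}\Big)^2.$$

Fix integers $q\ge4$ and $1\le r\le n/(2q)$. Put $n_0=\lceil n/2\rceil$ and $d=\lfloor n/(2qr)\rfloor$, and let

$$K(v)=Z^{-1}\,v(1-v)^{n_0-2}\,\Phi_r\big((1-v)^d\big)^q, \tag{13}$$

where the constant $Z$ makes $K$ a probability density on $[0,1]$. If $\Phi_r(y)^q=\sum_ia_iy^i$, then $K$ is the kernel of the coefficients

$$C_j=\frac{a_i}{Z\,j(j-1)}\quad\text{for }j=n_0+id,\quad 0\le i\le q(r-1), \tag{14}$$

with all other $C_j$ zero. They sum to $\int K=1$. The sample sizes are admissible because $n_0+qrd\le n$.

**Lemma 1.** Let $V$ have density (13). The density of $T=nrV$ is $\lesssim_q t(1+t)^{-q}$ everywhere, and $\gtrsim_q t$ on $[0,1]$. Moreover, $Z\asymp_q(nr)^{-2}$ and $\sum_i|a_i|\le9^{qr}$.

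*Proof of Theorem 1.* Take $q=4$. Lemma 1 gives $1/N=\mathbb ET/(nr)\lesssim1/(nr)$. Since $j\ge n/2$ in (14), it also gives $M\lesssim r^29^{4r}$. This proves (3).

Let $\mu$ be the law of $\chi(X_1)$. Then $Q_j\chi$ has law $\mu^{(j)}$, so $\mathbb E\hat F=\int f\,d\nu$ with $\nu=\sum_jC_j\mu^{(j)}$. By Theorem 3, $\nu$ is a probability measure, and we take $Y\sim\nu$.

Each $\mu^{(j)}$ is supported in the closed convex hull of the range of $\chi$. It has mean $\theta$ and variance

$$\sigma^2j\,\mathbb EW_1^2=\frac{2\sigma^2}{j+1}. \tag{15}$$

Summing with coefficients $C_j$ gives (4). ∎

### C. Theorem 5

Let $F_j$ be the expectation of $F(\sum_{i\le j}W_i\delta_{X_i})$ over the weights only. Then $\mathbb E^*F(Q_j)$ is an average of variables distributed as $F_j$. Minkowski's inequality gives

$$\mathsf{sd}(\hat F)\le M\max_{n/2\le j\le n}\mathsf{sd}(F_j). \tag{16}$$

Linear functionals do not incur the factor $M$, because $\mathbb E^*Q_j$ is the empirical distribution for every $j$. We therefore apply (16) only to the nonlinear part of the entropy.

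*Proof of Theorem 5.* Apply Theorem 1 to $\chi(x)=\mathbb 1(x=a)$, and then Lemma 3 to the resulting $Y$. Summing over $a$ gives the first two inequalities in (7). The third is Jensen's inequality.

For $Q\ll P$ we have $H(Q)=\sum_aQ(a)\ln(1/p_a)-\mathrm{KL}(Q\|P)$. Hence $H^\circ-\hat H$ is the estimator (1) for the functional $\mathrm{KL}(\cdot\|P)$. By (16) and Lemma 4,

$$\mathsf{sd}(\hat H-H^\circ)\le\frac{4M\sqrt k}{n}\le\frac{2k}{n\ln n}+\frac{2M^2\ln n}{n}. \tag{17}$$

Since $\mathbb EH^\circ=H(P)$, the first bound in (8) follows from (6), (7) and (17).

For the second bound, note that $\mathsf{Var}(H^\circ)\le n^{-1}\sum_ap_a\ln^2p_a$. Symbols with $p_a\ge k^{-2}$ contribute at most $4\ln^2k$ to this sum. Each other symbol contributes $O(\sqrt{p_a})=O(1/k)$. ∎

### D. Theorem 7

*Proof of parts 1 and 3.* The mean satisfies (10) with $\chi_t(x)=t-x$, so it suffices to prove part 3. Condition on $P_a$, and write $\theta=\theta(P_a)$ and $\sigma=\sigma(P_a)$.

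Suppose that $Y_t$ has mean $P_a\chi_t$ and variance $\mathsf{Var}_{P_a}(\chi_t)/L$ for some $L>0$. For $t\ne\theta$, Cantelli's inequality and (10) give

$$\mathbb P\big(\mathbb 1(Y_t\ge0)\ne\mathbb 1(\theta\le t)\big)\le\frac{\sigma^2}{\sigma^2+L(t-\theta)^2}. \tag{18}$$

(If $P_a\chi_t=0$, then (10) forces $Y_t=0$ and the left side vanishes.) The integral of the right side over $t\in\mathbb R$ is $\pi\sigma/\sqrt L$.

Define

$$\eta_a(t)=\sum_jC_j\,\mathbb E^*\big[\mathbb 1(Q_{a,j}\chi_t\ge0)-\mathbb 1(\theta(P_a)\le t)\big].$$

Apply Theorem 1 to $\chi_t$ and $f(x)=\mathbb 1(x\ge0)$, and use (18) with $L=N$. Averaging over $P_a$ gives

$$\int_0^1|\mathbb E\eta_a(t)|\,dt\le\frac{\pi\bar\sigma}{\sqrt N}.$$

By Cauchy–Schwarz,

$$\eta_a(t)^2\le M\sum_j|C_j|\,\mathbb E^*\big|\mathbb 1(Q_{a,j}\chi_t\ge0)-\mathbb 1(\theta(P_a)\le t)\big|.$$

By (15), we may use (18) for $Y_t=Q_{a,j}\chi_t$ with $L=(j+1)/2\ge n/4$. Hence $\int_0^1\mathbb E\eta_a(t)^2dt\le2\pi M^2\bar\sigma/\sqrt n$.

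The estimator $\hat G$ is the empirical distribution function of the $\theta(P_a)$ plus the average of the i.i.d. processes $\eta_a$. Therefore

$$\mathbb E\int_0^1|\hat G-G|\le\frac1{2\sqrt k}+\frac{\pi\bar\sigma}{\sqrt N}+\Big(\frac{2\pi M^2\bar\sigma}{k\sqrt n}\Big)^{1/2}.$$

The last term is $\lesssim\bar\sigma/\sqrt{nr}+M^2\sqrt r/k$. For $r=r(k)$ we have $M^2\sqrt r\lesssim k^{1/5}\sqrt{\ln k}\lesssim\sqrt k$, and (9) follows. ∎

*Proof of part 2.* The upper bound is part 1. For the lower bound we use moment matching, as in [10], [11], [28], [29]. Le Cam's inequality says that two laws with $\int_0^1|G_0-G_1|\ge h$ force risk at least $h(1-\mathrm{TV})/2$, where $\mathrm{TV}$ is the total variation distance between the laws of the data.

Noiseless units with $\theta\sim\mathsf{Bern}(\frac12\pm c/\sqrt k)$, for a small constant $c$, give the term $k^{-1/2}$.

Now let $\sigma>0$. For an integer $J\ge1$ and $0<h\le1/J$, let $G_0$ and $G_1$ be the laws of $h$ times a $\mathsf B(J,\frac12)$ variable conditioned to be even and odd, respectively. Their supports are $h$ apart, so $\int_0^1|G_0-G_1|\ge h$. Also,

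$$dG_0-dG_1=2^{1-J}\sum_{i=0}^J(-1)^i\binom Ji\delta_{ih}. \tag{19}$$

Put $J_*=\lceil\log_2(2k)\rceil$.

If $J_*\le n$, take $J=J_*$, $h=\sigma/\sqrt{nJ}$, and $P_a=\mathcal N(\theta_a,\sigma^2)$. Then $Jh\le1$. The sample mean of a unit is sufficient. Let $\gamma$ be the $\mathcal N(0,\sigma^2/n)$ density. The $L_2$ norm of the Hermite polynomials gives $\int|\gamma^{(J)}|\le\sqrt{J!}\,(\sqrt n/\sigma)^J$. Since (19) is a $J$-th difference, the total variation distance for one unit is at most

$$2^{-J}h^J\int|\gamma^{(J)}|\le2^{-J}\le\frac1{2k}.$$

Thus $\mathrm{TV}\le1/2$.

If $J_*>n$, take $J=n+1$ and $h=\sigma/(n+1)$, and let $P_a$ be the law on $\{0,\sigma\}$ with mean $\theta_a$. The probability of each sample is a polynomial of degree at most $n$ in $\theta_a$, which (19) annihilates. Thus $\mathrm{TV}=0$.

In both cases $h\gtrsim\sigma/\sqrt{n(n\wedge\ln k)}$. ∎

## III. Bootstrap bias correction

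### A. Theorem 8

Following the treatment of the ordinary bootstrap in [1], we diagonalize the resampling operator. With Dirichlet weights its eigenfunctions are differences of Legendre polynomials, which allows bounds for every $m$.

*Proof of Theorem 8.* Let $J_a$ be the count of symbol $a$. Given the data, $Q_n(a)\sim\mathsf{Beta}(J_a,n-J_a)$, interpreted as a point mass at $0$ or $1$ when $J_a=0$ or $n$. Hence $\mathbb Eg(Q_n(a))=U_ng(p_a)$, where $U_n$ is the operator in Lemma 6. It follows that

$$H^{[m]}(P)=\sum_ae_m(p_a),\qquad e_m=(I-U_n)^mf,\qquad f(p)=-p\ln p.$$

*Expansion of $f$.* Let $L_j$ be the Legendre polynomials on $[0,1]$, normalized by $L_j(0)=1$. They satisfy $|L_j|\le1$, $\int_0^1L_j^2=1/(2j+1)$, and

$$(p(1-p)L_j')'=-j(j+1)L_j,\qquad (L_{j-1}-L_{j+1})'=2(2j+1)L_j .$$

Multiplying the first identity by $\ln p$ and integrating by parts gives $\int_0^1(-\ln p)L_j\,dp=1/(j(j+1))$ for $j\ge1$. Also $\int_0^1f'=0$. Integrating the $L_2$ expansion of $f'$ therefore gives the uniformly convergent series

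$$f=\sum_{j\ge1}\frac{L_{j-1}-L_{j+1}}{2j(j+1)}.$$

Let $T_j$ be the tail of this series starting at index $j$. Sums of consecutive numerators telescope and are bounded by $4$. Summation by parts gives $\|T_j\|\le2/(j(j+1))$.

*Bias.* By Lemma 6, $(I-U_n)^m$ multiplies the $j$-th term by $b_j=(1-\lambda_j)^m$. The sequence $b_j$ is nondecreasing, with $b_0=0$ and $b_j=1$ for $j\ge n$. Hence $e_m=\sum_{j\ge1}(b_j-b_{j-1})T_j$, and

$$\|e_m\|\le\sum_{j\ge1}\frac{2(b_j-b_{j-1})}{j(j+1)}=\sum_{j\ge1}\frac{4b_j}{j(j+1)(j+2)}.$$

Put $j_0=\sqrt{(n\ln m)/8}$, which is at most $n/2$. The terms with $j>j_0$ contribute at most $2/j_0^2=16/(n\ln m)$.

For $1\le j\le j_0$, the product formula for $\lambda_j$ gives

$$1-\lambda_j\le\frac{j(j+1)}n,\qquad \lambda_j\ge\exp\Big(-\sum_{i\le j}\frac{2i}{n-i}\Big)\ge e^{-4j^2/n}\ge m^{-1/2}.$$

So $b_j\le n^{-2}j^2(j+1)^2e^{-(m-2)/\sqrt m}$, and these terms contribute

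$$\lesssim \frac{j_0^2\,e^{-\sqrt m}}{n^2}\lesssim\frac1{n\ln m}.$$

Thus $\|e_m\|\lesssim1/(n\ln m)$ for $2\le m\le e^n$, which proves the bias bound.

*Variance.* Lemma 3 and (15) give $\|e_1\|\le2/(n+1)$. Therefore

$$\tilde H_m=\mathbb E^*H(Q_n)+\sum_ag(J_a),\qquad g(J_a)=\sum_{i=1}^{m-1}\mathbb E^*e_i(Q_n(a)),$$

with $\|g\|\lesssim m/n$. Lemmas 4 and 5 give $\mathsf{sd}(\tilde H_m-H^\circ)\lesssim m\sqrt k/n$. This is (17) with $m$ in place of $M$, up to a constant. For $m=\lceil n^{1/10}\rceil$, (8) follows as in the proof of Theorem 5. ∎

## Appendix A. The free compression approach to bias analysis

Let $\mu$ have compact support, moments $m_l$, and moment series $\psi(z)=\sum_{l\ge1}m_lz^l$. Its free cumulants $\kappa_l$ are defined by

$$m_l=\sum_{\pi\in NC(l)}\prod_{B\in\pi}\kappa_{|B|},$$

where $NC(l)$ is the set of noncrossing partitions of $\{1,\dots,l\}$. With $R(u)=\sum_{l\ge1}\kappa_lu^l$, this is equivalent to [24]

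$$\psi(z)=R\big(z(1+\psi(z))\big). \tag{20}$$

Given $R$, equation (20) determines the coefficients of $\psi$ recursively. We need one theorem from free probability.

**Lemma 2** (Nica and Speicher [23], [24, Lecture 14]). For $0<v\le1$ there is a probability measure $\mu_v$, supported in the convex hull of the support of $\mu$, whose free cumulants are $v^{l-1}\kappa_l$.

Concretely, let $a$ be a self-adjoint operator with distribution $\mu$, and let $e$ be a projection of trace $v$ that is free from $a$. Then $\mu_v$ is the spectral distribution of $eae$ in the compressed algebra with its normalized trace. The support statement holds because $\alpha\le a\le\beta$ implies $\alpha e\le eae\le\beta e$.

The moments of $\mu_v$ are

$$\int x^l\,d\mu_v=\sum_{\pi\in NC(l)}\prod_{B\in\pi}v^{|B|-1}\kappa_{|B|}. \tag{21}$$

They are polynomials in $v$, and the supports are uniformly bounded. So $v\mapsto\mu_v$ is weakly continuous, and the mixture in (5) is well defined.

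## Appendix B. Auxiliary lemmas

**Lemma 3** [1, Theorem 10]. If $Y\ge0$ has mean $p>0$, then

$$0\le\mathbb E[Y\ln Y]-p\ln p\le p\ln\Big(1+\frac{\mathsf{Var}(Y)}{p^2}\Big).$$

The next lemma is the Dirichlet weighted analogue of a variance bound in [33].

**Lemma 4.** Let $P$ be a distribution on $k$ symbols. Let $\Delta_j$ be the expectation of $\mathrm{KL}(\sum_{i\le j}W_i\delta_{X_i}\|P)$ over the weights. Then $\mathsf{Var}(\Delta_j)\le4k/j^2$.

**Lemma 5.** If $(J_1,\dots,J_k)$ is multinomial and $g$ is bounded, then $\mathsf{sd}(\sum_ag(J_a))\le3\sqrt k\,\|g\|$.

**Lemma 6.** Let $U_ng(p)=\mathbb Eg(W)$, where $J\sim\mathsf B(n,p)$ and $W\mid J\sim\mathsf{Beta}(J,n-J)$. For $j\ge1$,

$$U_n(L_{j-1}-L_{j+1})=\lambda_j(L_{j-1}-L_{j+1}),\qquad\lambda_j=\prod_{i=1}^j\frac{n-i}{n+i}.$$

**Lemma 7** [26, Theorem 3.1.2]. For every $s\ge1$ there is $\tau_s>0$ such that, for $f\in C[0,1]$ and $0<\tau\le\tau_s$,

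$$\inf_g\Big\{\|f-g\|+\tau^{2s}\|\varphi^{2s}g^{(2s)}\|+\tau^{4s}\|g^{(2s)}\|\Big\}\lesssim_s\omega_\varphi^{2s}(f,\tau).$$

The infimum is over $g$ with $g^{(2s-1)}$ locally absolutely continuous.

## Appendix C. Proofs of main theorems and lemmas

### A. Proof of Lemma 1

Write $t=nrv$ and $y=(1-v)^d=\cos^2\vartheta$, with $\vartheta\in[0,\pi/2]$. We use

$$\frac n{4qr}\le d\le\frac n{2qr},\qquad \frac n4\le n_0-2\le\frac n2,\qquad \frac{dv}{1+dv}\le1-y\le dv .$$

These give $r^2(1-y)\ge t/(4q(1+nv))$. Hence

$$\Phi_r(y)\le1\wedge\frac1{r^2(1-y)}\le\frac{8q(1+nv)}{1+t}.$$

Since $(1-v)^{n_0-2}\le e^{-nv/4}$ and $(1+x)^qe^{-x/4}\lesssim_q1$ for $x\ge0$, we obtain

$$(1-v)^{n_0-2}\Phi_r(y)^q\lesssim_q(1+t)^{-q}.$$

If $t\le1$, then $(1-v)^{n_0-2}\ge1/2$ and $\sin^2\vartheta\le dv\le r^{-2}$. Thus $r\vartheta\le\pi/2$, and $\Phi_r(y)\ge4/\pi^2$. The upper and lower bounds together give $Z\asymp_q(nr)^{-2}$ and both density estimates.

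Finally, $r^2\Phi_r(x^2)$ is the square of the Chebyshev polynomial of the second kind of degree $r-1$. By its three-term recurrence, that polynomial has absolute coefficient sum at most $3^{r-1}$. Hence $\sum_i|a_i|\le9^{qr}$. ∎

### B. Proof of Theorem 2

First take $\mathcal N(\theta,1)$ observations and $\xi^2=N/2$. By sufficiency,

$$g(\theta):=\mathbb E_\theta T=\mathbb ET_0(\theta+\varepsilon),$$

where $|T_0|\le M$ and $\varepsilon\sim\mathcal N(0,1/n)$. A change of variables gives, as $L\to\infty$,

$$\frac1{2L}\int_{-L}^Lg(\theta)\cos\xi\theta\,d\theta=\frac{e^{-\xi^2/(2n)}}{2L}\int_{-L}^LT_0(x)\cos\xi x\,dx+o(1)\le Me^{-N/(4n)}+o(1).$$

The hypothesis says $|g(\theta)-\cos\xi\theta|\le1/4$. So the left side is at least $1/4-o(1)$, and $N\le4n\ln(4M)$.

Next take Bernoulli observations and $\xi=(n+1)\pi$. Now $g$ is a polynomial of degree at most $n$, and $|g(\theta)-\cos\xi\theta|\le\xi^2/(8N)$ on $[0,1]$. If this bound were less than one, $g$ would alternate strictly in sign at the $n+2$ points $i/(n+1)$. That is impossible, so $N\le\xi^2/8$. ∎

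### C. Proof of Theorem 4

*The kernel.* Take $K$, $V$ and $T$ from Lemma 1 with $q=4s+1$. Then $\mathbb E(1+T)^{4s-2}\lesssim_s1$. Put

$$w(t)=r^2\Big(1-\Big(1-\frac t{nr}\Big)^d\Big),\qquad0\le t\le nr.$$

This function is increasing. It satisfies $0\le w(t)\le t$, and $w'\ge1/(8q)$ on $[0,1]$.

The matrix $\Gamma=(\mathbb E[T^iw(T)^l])_{0\le i,l\le2s-2}$ has entries $\lesssim_s1$. Let $T_1,\dots,T_{2s-1}$ be independent copies of $T$. Andréief's identity gives

$$\det\Gamma=\frac1{(2s-1)!}\,\mathbb E\prod_{a<b}(T_b-T_a)\big(w(T_b)-w(T_a)\big).$$

The integrand is nonnegative. Restricting all $T_a$ to $[0,1]$ and using the density lower bound gives $\det\Gamma\gtrsim_s1$. Hence there is a polynomial $\Pi$ of degree at most $2s-2$, with coefficients $O_s(1)$, such that

$$\mathbb E[T^i\Pi(w(T))]=\mathbb 1(i=0),\qquad0\le i\le2s-2.$$

The kernel $K^*(v)=\Pi(w(nrv))K(v)$ then satisfies

$$\int_0^1K^*=1,\qquad\int_0^1v^iK^*=0\quad(1\le i\le2s-2),\qquad\int_0^1(1+nrv)^{2s}|K^*|\lesssim_s1. \tag{22}$$

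Its coefficients are given by (14), with $\Phi_r(y)^q$ replaced by $\Pi(r^2(1-y))\Phi_r(y)^q$. This polynomial has degree at most $qr$, so the sample sizes lie in $[n/2,n]$. Lemma 1 gives $M\lesssim_sr^{4s-2}9^{qr}$.

*The bias.* Let $\theta=P\chi$, and let $\mu$ be the law of $\chi(X_1)-\theta$. By (5),

$$\mathbb E\hat F=\int f(\theta+x)\,\nu(dx),\qquad\nu=\int_0^1\mu_vK^*(v)\,dv.$$

By (22), the signed measure $\nu$ has mass one and total variation $O_s(1)$.

Since $\kappa_1=0$, only partitions without singletons contribute to (21). For $1\le l\le2s-1$, the $l$-th moment of $\mu_v$ is therefore a linear combination of $v,\dots,v^{2s-2}$. By (22), these moments of $\nu$ vanish.

Put $\tau=(nr)^{-1/2}$ and $\delta=\tau\max\{\varphi(\theta),\tau\}$. Every moment of $\mu$ of order at least two is bounded in absolute value by $\mathsf{Var}(\chi)\le\varphi^2(\theta)\le1$. Each $\kappa_l$ is a polynomial in these moments without constant term, so $|\kappa_l|\lesssim_l\varphi^2(\theta)$. With $v=t\tau^2$, we get for $l\ge2$

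$$v^{l-1}|\kappa_l|\lesssim_lt^{l-1}(\tau\varphi(\theta))^2(\tau^2)^{l-2}\le(1+t)^l\delta^l.$$

Now (21) and (22) give $\int x^{2s}\,d|\nu|\lesssim_s\delta^{2s}$.

Let $g$ be as in Lemma 7. For $u$ between $\theta$ and $\theta+x\in[0,1]$, concavity of $\varphi^2$ gives $|x|\varphi^2(u)\ge|\theta+x-u|\varphi^2(\theta)$. The integral form of the Taylor remainder then shows that $g(\theta+x)$ differs from its Taylor polynomial of degree $2s-1$ at $\theta$ by at most

$$x^{2s}\min\Big\{\|g^{(2s)}\|,\ \frac{\|\varphi^{2s}g^{(2s)}\|}{\varphi^{2s}(\theta)}\Big\}.$$

Use the first entry when $\varphi(\theta)\le\tau$, and the second otherwise. This yields

$$|\mathbb E\hat F-f(\theta)|\lesssim_s\|f-g\|+\tau^{2s}\|\varphi^{2s}g^{(2s)}\|+\tau^{4s}\|g^{(2s)}\|.$$

Choose $A_s\ge\max\{2q,\tau_s^{-2}\}$ large enough that $M\le A_s^r$. Then $r\le n/A_s$ implies $\tau\le\tau_s$, and Lemma 7 completes the proof. ∎

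### D. Proof of Theorem 6

By Corollary 1 and Fubini's theorem, the absolute bias is at most $S/\sqrt N$.

Changing $X_i$ changes $F(\sum_{l\le j}W_l\delta_{X_l})$ by at most $2BW_i$. It therefore changes $F_j$ by at most $2B/j$. The bounded differences inequality for the variance [34, Chapter 3] gives $\mathsf{Var}(F_j)\le B^2/j$. By (16), $\mathsf{Var}(\hat F)\le2M^2B^2/n$. ∎

## Appendix D. Proofs of auxiliary lemmas

### A. Proof of Lemma 4

Discard symbols of probability zero. Let $J_a$ be the count of $a$ among $X_1,\dots,X_j$, and let $h_x=\sum_{i=1}^x1/i$, with $h_0=0$.

A $\mathsf{Beta}(J,j-J)$ variable $W$ satisfies $\mathbb E[W\ln W]=(J/j)(h_J-h_j)$. Hence $j\Delta_j=\Sigma-jh_j$, where

$$\Sigma=\sum_aJ_a(h_{J_a}-\ln p_a).$$

Deleting an observation with value $a$ changes $\Sigma$ by $-(h_{J_a-1}+1-\ln p_a)$.

The Efron–Stein inequality [34, Chapter 3] gives $\mathsf{Var}(\Sigma)\le\sum_i\mathbb E(\Sigma-\Sigma_i)^2$ for any $\Sigma_i$ that does not depend on $X_i$. Take $\Sigma_i$ to be the value of $\Sigma$ after deleting $X_i$, plus $1+\gamma_0+\ln j$, where $\gamma_0$ is Euler's constant. Then

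$$\mathsf{Var}(\Sigma)\le\sum_a\mathbb E\Big[J_a\big(h_{J_a-1}-\gamma_0-\ln(jp_a)\big)^2\,\mathbb 1(J_a\ge1)\Big].$$

We have $|h_{J-1}-\gamma_0-\ln J|\le1/J$ for $J\ge1$, and $\ln^2y\le(y-1)^2/y$ for $y>0$. Each summand is therefore at most

$$2+2\,\mathbb E\frac{(J_a-jp_a)^2}{jp_a}\le4. \qquad∎$$

### B. Proof of Lemma 5

We use the classical formula for the maximal correlation of two multinomial counts, and recall its proof. Let $a\ne b$ with $0<p_a,p_b\le1/2$, and put

$$\varrho^2=\frac{p_ap_b}{(1-p_a)(1-p_b)}\le1.$$

Given $J_b$, the count $J_a$ has law $\mathsf B(n-J_b,p_a/(1-p_b))$, and symmetrically for $J_b$ given $J_a$. Hence the self-adjoint operator $u\mapsto\mathbb E[\mathbb E[u(J_a)\mid J_b]\mid J_a]$ preserves polynomials of degree $l\le n$, and multiplies their leading coefficient by $\varrho^{2l}$. Its eigenvalues on functions of mean zero are thus $\varrho^2,\dots,\varrho^{2n}$. It follows that

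$$|\mathsf{Cov}(g(J_a),g(J_b))|\le\varrho\|g\|^2\le2\sqrt{p_ap_b}\,\|g\|^2.$$

Since $(\sum_a\sqrt{p_a})^2\le k$, the sum over symbols with $p_a\le1/2$ has variance at most $3k\|g\|^2$. At most one symbol remains, and it adds at most $\|g\|$ to the standard deviation. ∎

### C. Proof of Lemma 6

The operator $U_n$ is the genuine Bernstein–Durrmeyer operator. It satisfies $U_ng(0)=g(0)$ and $(U_ng)'=D_{n-1}g'$, where $D_{n-1}$ is the ordinary Bernstein–Durrmeyer operator [22, Section 2]. Derriennic [32] showed that

$$D_{n-1}L_j=\frac{n!\,(n-1)!}{(n+j)!\,(n-1-j)!}\,L_j\quad(j\le n-1),\qquad D_{n-1}L_j=0\quad(j\ge n).$$

These eigenvalues equal $\lambda_j$. The function $L_{j-1}-L_{j+1}$ vanishes at $0$ and has derivative $2(2j+1)L_j$, so the claim follows by integration. ∎
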